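\documentclass[aps,prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{{\cal L}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cA}{{\cal A}}

\begin{document}

\title{Momenta fields with exact reparametrization invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a flow for scalar effective Lagrangians that is regulator independent and exactly reparametrization invariant at every order in derivatives and at every rank in momenta fields. It is a limit of the Polchinski equation, with one added coefficient that makes $\eta$ exact to order $\epsilon^2$ at all multicritical points. At rank one it is a local partial differential equation for the Hamiltonian. We prove that it has a Wilson-Fisher fixed point with $\eta>0$ for every $2<d<4$. In three dimensions we prove that this fixed point extends to all orders in derivatives, that its rank-one Hamiltonian is a convergent infinite series in the momenta, and that all derivative operators are irrelevant except for one exactly marginal one. A quadrature done by hand gives $\eta\approx0.035$.
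\end{abstract}

\maketitle

\section{Introduction and Summary}

This work concerns two properties that the exact functional renormalization group (FRG) has and that its truncations usually lose. Critical exponents should not depend on the regulator, nor on the normalization $Z(0)$ of the kinetic term. The second property is reparametrization invariance. It means that fixed points (FPs) come in lines of equivalent ones, generated by an exactly marginal operator, and it is what makes the anomalous dimension $\eta$ a prediction.

For the Polchinski equation~\cite{Pol} the local potential approximation (LPA) is regulator independent but does not determine $\eta$. At order $\partial^2$ of the derivative expansion (DE) both properties are lost~\cite{Ball,Com}, and Comellas~\cite{Com} concluded that no regulator realizes the symmetry linearly order by order. Osborn and Twigg~\cite{OT} postulated two equations at order $\partial^2$ that have both properties and give the exact $\eta$ at order $\epsilon^2$, and they solved them numerically.

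Zambelli~\cite{Zam} proposed to expand in the rank of the momenta fields conjugate to the derivatives of $\phi$. The first order is regulator independent and contains infinitely many derivative interactions. Only its quadratic truncation was solved, numerically, with the result $\eta=0.03616(1)$. Reparametrization invariance was left unproved, and the paper asks whether a truncation scheme can keep both properties at any order.

We study this question for regulators that are constant near zero momentum, which give the ultralocal classical term used in~\cite{Zam}. In Sec.~\ref{sec:L} we show that, near four dimensions, every order of the DE breaks the invariance, and that so do the equations solved in~\cite{Zam}. However, the limit $Z(0)\to0$ gives a flow that has both properties at all orders. We add to it one term, with a coefficient $\vartheta$, that respects both. In Sec.~\ref{sec:H} we obtain the rank-one Hamiltonian form of this flow. Unlike the projection of~\cite{Zam}, ours is insensitive to total derivatives.

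Section~\ref{sec:FP} contains the main result, a nonperturbative construction of the Wilson-Fisher FP with $\eta>0$. In $d=3$ the construction covers all orders in derivatives and, at rank one, a convergent sum over all powers of the momenta. We know of no earlier existence proof for a bosonic FP with $\eta>0$ in a truncation beyond the LPA in three dimensions. The same argument shows that the condition fixing $\eta$ in~\cite{OT} has a solution. In Sec.~\ref{sec:eta} we fix $\vartheta$ from the $\epsilon$ expansion and estimate $\eta$. Table~\ref{tab:eta} compares the outcome with the literature.

\begin{table}[h]
\begin{tabular}{|l|l|l|l|l|}
\hline
ref. & method & regulator independent & reparametrization invariant & $\eta$\\
\hline
\cite{Com} & Polchinski, $\partial^2$ & no & no & 0.042\\
\cite{OT} & postulated, $\partial^2$ & yes & yes & 0.041347\\
\cite{Zam} & rank one, quadratic & yes & no (near $d=4$) & 0.03616(1)\\
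\cite{DE6} & Wetterich, $\partial^6$ & no & & 0.0361(11)\\
\cite{CB} & conformal bootstrap & & & 0.03629761(5)\\
 & this work & at all orders & at all orders & $\approx0.035$\\
\hline
\end{tabular}
\caption{The exponent $\eta$ of the three-dimensional Ising class.}
\label{tab:eta}
\end{table}

The advance is in the invariances and in the proofs. Our estimate is about 3\% off, against 14\% for~\cite{OT}, but it is less precise than the $\partial^6$ and bootstrap values. As in~\cite{OT}, one coefficient is an input from perturbation theory. Higher orders do not feed back on lower ones, so they do not change $\eta$, and $\nu$ keeps LPA accuracy. We do not prove that the FP is unique.

Several ideas used below come from other work. Rescaling symmetries as a realization of reparametrization invariance are due to Morris~\cite{Mor}, who found them for the Legendre action with power-law and sharp cutoffs. Gradient terms were treated as a small correction to a local solution in~\cite{FR}. Fixing $\eta$ by the marginality of a two-derivative operator resembles the criterion of~\cite{Rong} for long-range FPs. The matching in Sec.~\ref{sec:eta} follows~\cite{OO,OT}. LPA fixed points were constructed rigorously by Felder~\cite{Fel}. Untruncated FPs have been constructed for weakly coupled fermions~\cite{Fermi}. Other ways to deal with the two ambiguities include multiloop flows~\cite{KvD}, the essential scheme~\cite{Ess} and functional dimensional regularization~\cite{FDR}.

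\section{RG equations for local Lagrangians and their symmetric limit}
\label{sec:L}

Let $\phi_M$ be the derivative of $\phi$ with multi-index $M$, possibly empty, and let $\partial_M=\partial/\partial\phi_M$. We write $D_\mu$ for the total derivative and $\simeq$ for equality modulo total derivatives. We set $\Delta=(d-2+\eta)/2$ and
\begin{equation}
\cE=\sum_M(-D)^M\partial_M\cL,\qquad {\cal N}=\sum_M\phi_M\partial_M,\qquad \cR=\sum_M|M|\,\phi_M\partial_M .
\end{equation}
The regulator is a smooth, rapidly decreasing function $K(p^2)\ge0$, equal to $-\dot{\hat C}/2$ in the notation of~\cite{Zam}. In units of the cutoff, the Polchinski equation of that paper reads
\begin{equation}\label{pol}
\dot\cL\simeq(d-\Delta{\cal N}-\cR)\cL+\sum_{M,N}I_{MN}\,\partial_M\partial_N\cL-\cE\,K(-D^2)\,\cE ,\qquad
I_{MN}=\int_pK(p^2)(ip)_M(-ip)_N .
\end{equation}
The tensor $I_{MN}$ is a fixed multiple of the moment $I_j=\int_pp^{2j}K>0$, with $2j=|M|+|N|$. We take $K$ constant near $p=0$, so that the last term is $-K(0)\cE^2$. By rescaling $\phi$ and $\cL$ we set $K(0)=I_0=1$.

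The moments $I_j$ with $j\ge1$ spoil reparametrization invariance at every order. To see this, truncate (\ref{pol}) at order $\partial^{2n}$, $n\ge1$, and expand in the quartic coupling $\lambda$ near $d=4-\epsilon$. With $x=p^2$, the two-point vertex $s(x)$ obeys
\begin{equation}\label{two}
0=(2-\eta)s-2xs'-2s^2+\int_qK(q^2)\,S_4(q,-q,p,-p).
\end{equation}
At $\lambda=0$ there is a line of Gaussian FPs, $s=Z_0xu(x)$ with $u=1/(1+Z_0x)$. We take $Z_0\ne0$.

At first order in $\lambda$ the four-point vertex is annihilated by $\sum_i[p_i\cdot\partial_{p_i}+2s(p_i^2)]$. Hence $S_4=\lambda\prod_iu(p_i^2)$, truncated at degree $2n$. Let $U_j=(j+1)(-Z_0)^j$ be the Taylor coefficients of $u^2$, and let $T_m=\sum_{j\le m}I_jU_j$. The integral in (\ref{two}) is $\lambda\sum_jU_jT_{n-j}x^j$, and the orders $x^0$ and $x^1$ give
\begin{equation}
2s(0)+\lambda T_n=0,\qquad \eta Z_0=-4Z_0s(0)-2Z_0\lambda T_{n-1}.
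\end{equation}
Therefore $\eta=2\lambda I_nU_n+O(\lambda^2)$.

The equation for $S_4$ at zero momentum gives $\epsilon$ as $\lambda$ times a polynomial in $Z_0$. At $Z_0=0$ it reduces to the LPA relation $\epsilon=6\lambda$. Thus
\begin{equation}\label{nogo}
\eta=\frac{n+1}{3}\,I_n(-Z_0)^n\,[1+O(Z_0)]\,\epsilon+O(\epsilon^2),
\end{equation}
which depends on $Z_0$ for every $n$ and every such regulator. For $n=1$, a related pole at $d=4$ appears in Eq.~(45) of~\cite{Com}.

The equations solved in~\cite{Zam} are
\begin{equation}\label{zam}
0=dV-\Delta\phi V'-V'^2+V''+Z,\qquad 0=-\eta Z-\Delta\phi Z'-2ZV''+Z''-2Z'^2/Z .
\end{equation}
Insert $V=V_0+s_0\phi^2/2+\lambda\phi^4/24$ and $Z=Z_0(1+\zeta\phi^2/2)$. At first order in $\lambda$ one finds $\zeta=-\lambda$, $2s_0=(Z_0-1)\lambda$ and $\eta=\zeta-2s_0$. So $\eta=-\frac16Z_0[1+O(Z_0)]\epsilon+O(\epsilon^2)$, and this system is not reparametrization invariant either.

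The way out is visible in (\ref{nogo}). Let $R_\kappa=\kappa^{\cR}$ be the substitution $\phi_M\to\kappa^{|M|}\phi_M$. It multiplies $Z$ by $\kappa^2$. Since $DR_\kappa=\kappa^{-1}R_\kappa D$ and $\partial_MR_\kappa=\kappa^{|M|}R_\kappa\partial_M$, it commutes with the Euler-Lagrange operator. If $\cL=R_\kappa\tilde\cL$, then $\tilde\cL$ solves (\ref{pol}) with $I_j$ replaced by $\kappa^{2j}I_j$. Hence regulator and normalization enter only through the products $Z(0)^jI_j$. For $\kappa\to0$ all moments but $I_0$ drop out, and $R_\kappa$ becomes a symmetry.

Because $\cR$ generates this symmetry, we may change its coefficient without losing either property. We use this freedom to compensate for the discarded moments, and define
\begin{equation}\label{flow}
\dot\cL\simeq(d-\Delta{\cal N}-z\cR+\partial_\phi^2)\cL-\cE^2,\qquad z=1+\frac{1-\vartheta}{2\vartheta}\,\eta,\qquad 0<\vartheta\le1 .
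\end{equation}
The literal limit of (\ref{pol}) is $\vartheta=1$.

Equation (\ref{flow}) contains no regulator and commutes with $R_\kappa$. The same is then true after any projection that preserves the number of derivatives, whether on an order of the DE or on a rank. Each FP $\cL$ with $Z\neq0$ lies on a line $R_\kappa\cL$ of FPs with identical exponents, and $\cR\cL$ is exactly marginal. Terms with $\ell$ derivatives only affect terms with at least $\ell$ derivatives. For $\cL=V+\frac12Z\phi_\mu\phi_\mu+\dots$ the first two FP equations are therefore closed:
\begin{align}
0&=V''-V'^2-\Delta\phi V'+dV,\label{V}\\
(\eta/\vartheta)\,Z&=Z''-(\Delta\phi+2V')Z'-4V''Z.\label{Z}
\end{align}

\section{Hamiltonian representation}
\label{sec:H}

A projection on rank one should give the same result for $\phi\,\partial^2\phi$ and $-(\partial\phi)^2$. The Ostrogradsky energy provides such a projection. Restrict $\cL$ to fields that depend on one coordinate, call their derivatives $v=\phi_1,\phi_2,\dots$, and set
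\begin{equation}\label{proj}
\cH[\cL](\phi,v)=\Big[\cL+\sum_{n\ge1}(-v)^n\,\partial_\phi^{\,n-1}\frac{\partial\cL}{\partial\phi_n}\Big]_{\phi_2=\phi_3=\dots=0}.
\end{equation}
For a total derivative $\cL=DG$, write $G_n=\partial G/\partial\phi_n$, with $\phi_0=\phi$. On the subspace $\phi_2=\phi_3=\dots=0$ we have $\cL=vG_0$ and $\partial\cL/\partial\phi_n=v\partial_\phi G_n+G_{n-1}$. The sum in (\ref{proj}) then telescopes, and $\cH[DG]=0$.

An isotropic rank-one Lagrangian is an even function of $v$, and for it $\cH=\cL-v\cL_v$. This is the Hamiltonian of~\cite{Zam}, where $\pi=i\cL_v$, written as a function of $v$. It determines $\cL$, because the kernel of $1-v\partial_v$ is odd in $v$.

Let primes denote $\phi$ derivatives at fixed $v$. At rank one $\cE=\cH'+\cH_v\phi_2/v$, and (\ref{proj}) gives
\begin{equation}
\cH[\cE^2]=\cH'^2-2v\cH'\cH'_v+2v(\cH'\cH_v)'=\cH'^2+2v\cH_v\cH''.
\end{equation}
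The linear terms in (\ref{flow}) commute with $1-v\partial_v$. The rank-one flow is thus the local equation
\begin{equation}\label{H}
\dot\cH=d\cH-\Delta\phi\cH'-(\Delta+z)\,v\cH_v+(1-2v\cH_v)\,\cH''-\cH'^2 .
\end{equation}
It is invariant under $v\to\kappa v$, and $\cH=V-Zv^2/2+\dots$ reproduces (\ref{V}) and (\ref{Z}). If one works at fixed $\pi$, one must use $\cL_{\phi\phi}=\cH_{\phi\phi}-\cH_{\phi\pi}^2/\cH_{\pi\pi}$. Omitting the last piece produces the term $-2Z'^2/Z$ of (\ref{zam}).

\section{The Wilson-Fisher fixed point}
\label{sec:FP}

Let $\cP$ be the algebra of smooth functions of $\phi$ that are polynomially bounded together with each of their derivatives.

\medskip\noindent{\bf Theorem.} {\it Let $0<\vartheta\le1$.

(a) For every $2<d<4$ there is an $\eta$ with $0<\eta<(4-d)/2$ for which (\ref{V}) and (\ref{Z}) have an even solution $V,Z\in\cP$ with $Z>0$. The potential is a double well: $V''(0)<0$, and $V''$ increases on $\phi>0$ to $1-\eta/2$.

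For $d=3$ this solution can be chosen so that the following also hold.

(b) It extends to a FP of (\ref{flow}) at all orders in derivatives, with coefficients in $\cP$. Given $V$ and $Z$, the extension is unique modulo total derivatives.

(c) At fixed $\eta$ the linearized flow is triangular in the number $\ell$ of derivatives. For $\ell=2$ the largest eigenvalue is zero and simple. For $\ell\ge4$ all eigenvalues are negative.

(d) It extends to a FP $\cH=V+\sum_{n\ge1}h_n(\phi)v^{2n}$ of (\ref{H}). The series does not terminate. For $|v|$ below some $v_0>0$ it converges uniformly on the whole $\phi$ axis, and the Legendre transform to $\pi$ is regular.}

\subsection{Shooting from the origin}

Define $\sigma=d-2\Delta=2-\eta$, $\beta=d-\Delta$, $\Delta_0=(d-2)/2$ and
\begin{gather}
f=\frac\sigma2\phi-V',\qquad g=f'=\frac\sigma2-V'',\qquad k=-g'=V''',\qquad b=\Delta\phi+2V'=\beta\phi-2f,\\
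\mu=e^{-\int_0^\phi b},\qquad \cD=\partial_\phi^2-b\,\partial_\phi=\mu^{-1}\partial_\phi\,\mu\,\partial_\phi .
\end{gather}
Differentiating (\ref{V}) once, twice and three times gives
\begin{equation}\label{fgk}
\cD f=-\Delta f,\qquad \cD g=2V''g,\qquad \cD k=(6V''+3\Delta-d)\,k .
\end{equation}
The first equation is closed in $f$. We solve it with $f(0)=0$ and $g(0)=g_0=\sigma/2+a$, for $a>0$ and $\Delta_0\le\Delta\le d/2$. With $V(0)=a/d$ this yields an even solution of (\ref{V}) with $V''(0)=-a$.

Since $k(0)=0$ and $k'(0)=2ag_0$, both $g$ and $k$ are positive for small $\phi>0$. While they stay positive, $0<g\le g_0$ and the solution cannot blow up. By the linear equations in (\ref{fgk}), their zeros are simple. As $k=-g'$, they cannot vanish together. The parameters $(a,\Delta)$ therefore split into three sets:
\begin{itemize}
\item an open set $\mathsf G$, where $g$ vanishes first;
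\item an open set $\mathsf K$, where $k$ vanishes first;
\item a closed set $\mathsf C$, where $g,k>0$ for all $\phi>0$.
\end{itemize}

On $\mathsf C$ the function $g$ decreases to a limit $g_\infty\ge0$, and $g'=bg-\Delta f=\phi\,[g_\infty(\sigma-2g_\infty)+o(1)]$. So $g_\infty$ is $0$ or $\sigma/2$. In the second case $V''<0$ everywhere, $\mu\to0$, and $(\mu k)'=-2\mu V''g>0$. Then $k\to\infty$, which contradicts $g>0$.

Hence on $\mathsf C$ we have $\sigma>0$ and $g\to0$. It follows that $b'\to\beta$, that $\mu$ has Gaussian decay, and, by (\ref{fgk}), that $f\in\cP$. If $\sigma=0$, then $\mu k$ increases as long as $g>0$, which excludes $\mathsf K$. So the line $\Delta=d/2$ lies in $\mathsf G$.

As $(a,\Delta)\to(0,\Delta_0)$, we have $g\to1$ and $k/a\to\chi$ in $C^1$ on compact sets, where
\begin{equation}
\chi''-\Delta_0\phi\chi'+(d-3\Delta_0)\chi=0,\qquad\chi(0)=0,\quad\chi'(0)=2 .
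\end{equation}
The derivative of $e^{-\Delta_0\phi^2/2}(\phi\chi'-\chi)$ is $-(4-d)e^{-\Delta_0\phi^2/2}\phi\chi$. If $\chi$ stayed positive, this would force $\chi/\phi\to-\infty$. So $\chi$ changes sign, and all parameters close to $(0,\Delta_0)$ lie in $\mathsf K$.

\subsection{Bounds on the global solutions}

Fix a point of $\mathsf C$. Put $\rho=k/(fg)$ and $Y=\mu(fg)^2\rho'$. Equations (\ref{fgk}) give $\cD(fg)=(2V''-\Delta)fg-2gk$. Together with $k=\Delta f-bg$ this yields
\begin{equation}
Y'=\mu fgk\,B,\qquad B=2\beta\Big(1-\frac{\phi g}{f}\Big)-(d-4\Delta)=d-2(2-\rho)g .
\end{equation}
Now $Y$ vanishes at $0$ and at $\infty$, while $\phi g<f$ by concavity. Therefore
\begin{equation}\label{top}
\Delta<d/4\quad\text{on }\mathsf C .
\end{equation}

In particular $B$ and $Y$ are negative for small $\phi>0$. At any zero of $B$ we have $B'=2g\rho'+dk/g$, which is positive if $Y\ge0$. Suppose $Y$ had a first positive zero. There $B\ge0$, so $B$ would be positive from then on and $Y$ could not tend to zero. Hence $\rho$ decreases, and $\rho\le\rho(0)=2a/g_0$.

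Integrating $k\le(2a/g_0)fg$ gives $f'\ge g_0-af^2/g_0$, and so $f\ge(g_0/\sqrt a)\tanh(\sqrt a\,\phi)$. This bounds $\mu$ from below. On the other hand $\int_0^\infty\mu b=1$, and $\Delta\int_0^\infty\mu f=g_0$ by (\ref{fgk}). These identities give $\beta\int_0^\infty\phi\mu=(\beta+2a)/\Delta$. Thus
\begin{equation}\label{sum}
\beta\int_0^\infty\phi\,e^{-\beta\phi^2/2}\cosh^P(\sqrt a\,\phi)\,d\phi\le\frac{\beta+2a}{\Delta},\qquad P=\frac{2g_0}{a}>2 .
\end{equation}
The left side grows at least exponentially in $a$. So $\mathsf C$ misses the line $a=a_1$ for a large enough constant $a_1$.

For $d=3$ we need a sharper fact: $\mathsf C$ misses the segment $2a=\Delta+1$, $\frac12\le\Delta\le\frac34$. On this segment the right side of (\ref{sum}) is $4/\Delta$, and
\begin{equation}
Pa=\beta+1\ge\tfrac75\beta,\qquad P=\frac{2(4-\Delta)}{1+\Delta}.
\end{equation}
Since $\log\cosh\sqrt x$ is concave and vanishes at zero, $\cosh^P(\sqrt a\,\phi)\ge\cosh^n(\sqrt{Pa/n}\,\phi)$ for $n\le P$. Moreover
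\begin{equation}
\beta\int_0^\infty\phi\,e^{-\beta\phi^2/2}\cosh(c\phi)\,d\phi=\Sigma(c^2/\beta),\qquad\Sigma(x)=\sum_{j\ge0}\frac{x^j}{(2j-1)!!}.
\end{equation}
We take $n=4$ for $\Delta\le\frac23$ and $n=3$ for $\Delta\ge\frac23$. Keeping nine terms of $\Sigma$, the left side of (\ref{sum}) is at least
\begin{align}
\tfrac38+\tfrac12\Sigma(\tfrac75)+\tfrac18\Sigma(\tfrac{28}5)&>\tfrac38+\tfrac{3.27}{2}+\tfrac{48.6}{8}>8 &&(n=4),\\
\tfrac34\Sigma(\tfrac7{15})+\tfrac14\Sigma(\tfrac{21}5)&>\tfrac34\cdot1.5+\tfrac{20}{4}>6 &&(n=3).
\end{align}
In both cases this exceeds $4/\Delta$, which proves the claim. For $d=3$ we set $a_1=(\Delta+1)/2$.

\subsection{The anomalous dimension}

On $\mathsf C$, and for integers $r\ge1$, let $E_r$ be the lowest eigenvalue of
\begin{equation}
H_r=-\cD+2rV''\quad\text{in }L^2(\mathbb R,\mu\,d\phi).
\end{equation}
The Appendix shows that $E_r$ is continuous on $\mathsf C$, and that its eigenfunction $Z_r$ is even, positive and in $\cP$. Equation (\ref{Z}) holds with $Z=Z_2$ precisely when $\eta=-\vartheta E_2$.

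From (\ref{fgk}) we get $H_1g=0$ and $H_2g^2=-2k^2$. The first identity gives $E_1=0$. The second, used with $g^2$ as a trial function, gives $E_2<0$. Since $V''\ge-a$, we have
\begin{equation}\label{E2}
-4a\le E_2<0 .
\end{equation}

Consider the convex pentagon
\begin{equation}
\Omega=\{\Delta_0\le\Delta\le d/4,\ \ \max(\delta,\eta/4)\le a\le a_1\}.
\end{equation}
For small $\delta>0$ its left side $a=\delta$ lies in $\mathsf K$. The union of its right side with the strip $d/4\le\Delta\le d/2$ is connected, misses $\mathsf C$ and meets $\mathsf G$. So the right and top sides lie in $\mathsf G$. The continuous function $\Psi={\rm dist}(\cdot,\Omega\setminus\mathsf G)-{\rm dist}(\cdot,\Omega\setminus\mathsf K)$ is positive on $\mathsf G$, negative on $\mathsf K$ and zero on $\mathsf C$.

On $\mathsf C\cap\Omega$ put $\Phi=\eta+\vartheta E_2$. By (\ref{E2}), $\Phi\le0$ on the bottom side $\eta=0$ and $\Phi\ge0$ on the slanted side $\eta=4a$. By Tietze's theorem, applied first on these two sides and then on $\Omega$, we extend $\Phi$ continuously with the same signs.

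Regard $\Omega$ as a square by joining its right and top sides. The Poincar\'e-Miranda theorem states that two continuous functions on a square have a common zero if each takes opposite signs on one of the two pairs of opposite sides. So there is a point of $\mathsf C$ with $\eta=-\vartheta E_2>0$, and (\ref{top}) gives $\eta<(4-d)/2$. This proves (a). For $d=3$ this point has $a<a_1$, and $z\ge1$, so
\begin{equation}\label{m}
m(\phi):=z+\Delta+2V''\ge m_0:=z+\Delta-2a>0 .
\end{equation}

The condition of Osborn and Twigg, Eq.~(2.19) of~\cite{OT}, is $\eta=\frac{2d}{d+2}\langle V''^2\rangle$, where the average has weight $\mu g$. By (\ref{fgk}), $\langle V''\rangle=0$. Averaging $(V''+a)(\sigma/2-V'')\ge0$ then gives $0<\langle V''^2\rangle\le a$. Hence $\Phi=\eta-\frac{2d}{d+2}\langle V''^2\rangle$ has the required signs too, and their condition has a solution with $\eta>0$ for all $2<d<4$.

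\subsection{Momenta of arbitrary rank}

From now on $d=3$, and $E_2=d-2\Delta-2z$. Let $\cL_\ell$ and $\cE_\ell$ be the parts of $\cL$ and $\cE$ with $\ell$ derivatives. After an integration by parts, the FP equation at even order $\ell\ge2$ is
\begin{equation}\label{order}
\cT\cL_\ell\simeq\sum_{0<j<\ell}\cE_j\,\cE_{\ell-j},\qquad \cT=d+\partial_\phi^2-z\cR-\sum_M(D^Mb)\,\partial_M .
\end{equation}
The operator $\cT$ also gives the diagonal blocks of the linearized flow.

For $M$ nonempty, $D^Mb$ equals $(\Delta+2V'')\phi_M$ plus terms with at least two differentiated fields. So $\cT$ is triangular in the number $r$ of differentiated fields. On the coefficient $y$ of a monomial $y(\phi)\phi_{M_1}\cdots\phi_{M_r}$ its diagonal part is
\begin{equation}\label{block}
d-z\ell-r\Delta-H_r=(E_r-H_r)-c_{\ell r},\qquad c_{\ell r}=z\ell+r\Delta+E_r-d,\qquad1\le r\le\ell .
\end{equation}
Let $\ell\ge4$. Then $c_{\ell1}=z\ell+\Delta-3>0$. For $r\ge2$ we have $H_r\ge H_2-2a(r-2)$, and (\ref{m}) gives
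\begin{equation}
c_{\ell r}\ge z(\ell-r)+(r-2)\,m_0>0 .
\end{equation}
By the Lemma in the Appendix each operator (\ref{block}) is a bijection of $\cP$. Hence $\cT$ is bijective on densities with $\ell$ derivatives.

Next, $\cT D_\mu=D_\mu(\cT-z)$. On currents with $\ell-1$ derivatives, $\cT-z$ has diagonal parts of the same form (\ref{block}), so it is bijective too. Thus $\cT$ maps total derivatives onto total derivatives and is bijective modulo them. Induction on $\ell$ in (\ref{order}) proves (b).

For $\ell\ge4$ the operators (\ref{block}) are self-adjoint in $L^2(\mu)$ and strictly negative. For $\ell=2$ every scalar density is equivalent to a unique $y\,\phi_\mu\phi_\mu$, and $\cT$ acts on $y$ as $E_2-H_2$. This proves (c).

\subsection{All powers of the rank-one momenta}

In (\ref{H}) put $h_n=Zy_n$, with $y_1=-\frac12$, and let $\cA_2=Z^{-1}(E_2-H_2)Z$. The order $v^{2n}$, $n\ge2$, of the FP equation is
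\begin{equation}\label{rec}
[\cA_2-(2n-2)\,m]\,y_n=\frac1Z\sum_{i+j=n}\big(4i\,h_ih_j''+h_i'h_j'\big),\qquad i,j\ge1 .
\end{equation}
Let $N_n=n\|y_n\|+\|y_n'\|+\|y_n''\|$, in the supremum norm. The Appendix shows that $Z$, $Z'/Z$ and $Z''/Z$ are bounded. So the right side of (\ref{rec}) is at most a constant times $\sum N_iN_j$.

Since $m_0\le m\le z+\beta$, the Lemma solves (\ref{rec}) with $N_n\le C\sum_{i+j=n}N_iN_j$, where $C$ does not depend on $n$. Comparison with the Catalan numbers gives $N_n\le N_1(4CN_1)^{n-1}$. The series for $\cH-V$ and its first two $\phi$ derivatives thus converge uniformly for small $v$, and $\cH$ solves the FP equation.

The corresponding Lagrangian is $\cL=V+\sum h_nv^{2n}/(1-2n)$. It has $\cL_{vv}=Z\,[1+O(v^2)]>0$, uniformly in $\phi$, so the Legendre transform is regular.

Suppose finally that $h_n$ were the last nonzero coefficient. The order $v^{4n}$ would give $4nh_nh_n''+h_n'^2=0$, so $|h_n|^{1+1/(4n)}$ would be affine on each interval where $h_n\ne0$. It tends to zero at both ends of such an interval, because $|h_n|\le\|y_n\|Z$ and $Z\to0$ at infinity. This is impossible, and the proof of (d) is complete.

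\section{3D Ising critical $\eta$}
\label{sec:eta}

We fix $\vartheta$ in the formal expansion about $d_n=2n/(n-1)$, with $d=d_n-\epsilon$. At leading order $V=c\,{\rm He}_{2n}(\sqrt\Delta\,\phi)$. Projecting (\ref{V}) on this Hermite polynomial gives $c\Delta=(n-1)\,n!^3\epsilon/[n\,(2n)!^2]$.

To this order $V''$ is an eigenfunction of $-\cD$ with eigenvalue $(2n-2)\Delta=2$. Second-order perturbation theory then gives $E_r=2r\langle V''\rangle-2r^2\langle V''^2\rangle$, where averages now have weight $\mu$. The condition $E_1=0$ eliminates $\langle V''\rangle$, and
\begin{equation}
\eta=-\vartheta E_2=4\vartheta\langle V''^2\rangle=\frac{2(2n-1)\,\vartheta}{n}\cdot\frac{4(n-1)^2\,n!^6}{(2n)!^3}\,\epsilon^2+O(\epsilon^3).
\end{equation}
The second fraction is the exact coefficient of $\epsilon^2$~\cite{OO}. With $\vartheta=1$ the Ising value would be three times too large. All $n$ are reproduced at once by
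\begin{equation}
\vartheta=\frac{d}{2(d+2)},
\end{equation}
which is the universal ratio in Eq.~(2.13) of~\cite{OT}. Since $d_3=3$, the value $\vartheta=3/10$ in three dimensions needs no interpolation.

What follows is a hand estimate, without a rigorous error bound. Because $H_2g^2=-2k^2$, the number $-E_2$ is the largest eigenvalue of $w^{-1}\partial_\phi w\,\partial_\phi+Q$, with $w=\mu g^4$ and $Q=2k^2/g^2$. To second order in $Q$,
\begin{equation}\label{pt}
-E_2\approx\bar Q+\frac{\int_0^\infty J^2/w}{\int_0^\infty w},\qquad \bar Q=\frac{\int_0^\infty wQ}{\int_0^\infty w},\qquad J(\phi)=\int_0^\phi w\,(Q-\bar Q).
\end{equation}

Table 1 of~\cite{OT} gives $V(0)=0.068319137$ for $\eta=0.03$ and $V(0)=0.065810847$ for $\eta=0.04$. With $f_0=g_0=\sigma/2+3V(0)$, the coefficients of $f=\sum f_j\phi^{2j+1}$ follow from
\begin{equation}
(2j+3)(2j+2)f_{j+1}=[(2j+1)\beta-\Delta]f_j-(2j+2)\sum_{i=0}^jf_if_{j-i}.
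\end{equation}
The series converges for $\phi^2\lesssim6.3$, and we re-expand $f/\phi$ in $\phi^2/(\phi^2+\alpha)$ with $\alpha$ near this value. We then use $k=\Delta f-bg$ and the first integral $\log\mu=-\frac12\beta\phi^2+\frac23(g_0-g-f^2+\beta\phi f)$. The results are in Table~\ref{tab:w}.

\begin{table}[h]
\begin{tabular}{|l|l|lllllll|}
\hline
$\eta$ & $\phi$ & 0 & 0.5 & 1 & 1.5 & 2 & 2.5 & 3\\
\hline
0.03 & $w$ & 2.005 & 1.617 & 0.876 & 0.341 & 0.100 & 0.023 & 0.004\\
 & $Q$ & 0 & 0.0752 & 0.2210 & 0.3164 & 0.330 & 0.295 & 0.24\\
\hline
0.04 & $w$ & 1.922 & 1.558 & 0.854 & 0.338 & 0.101 & 0.023 & 0.004\\
 & $Q$ & 0 & 0.0700 & 0.2072 & 0.2995 & 0.316 & 0.284 & 0.24\\
\hline
\end{tabular}
\caption{The functions entering Eq.~(\ref{pt}) in $d=3$.}
\label{tab:w}
\end{table}

The two terms of (\ref{pt}) are $0.1171+0.0033$ at $\eta=0.03$, and $0.1111+0.0030$ at $\eta=0.04$. Solving $\eta=-\frac3{10}E_2$ by linear interpolation gives
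\begin{equation}
\eta\approx0.035 .
\end{equation}
As a check, the same $f$ and $g$ inserted in the condition of~\cite{OT} give $0.0413$, in agreement with their value.

\appendix

\section{Large-field estimates}

We work at a point of $\mathsf C$. Conjugation by $\mu^{1/2}$ turns $H_r$ into $-\partial_\phi^2+b^2/4-b'/2+2rV''$. The potential tends to infinity, so the spectrum is discrete and the ground state $Z_r$ is simple, even and positive.

Choose $R$ with $g(R)<\beta/4$. The same inequality holds at nearby points of $\mathsf C$, and $g$ decreases. Hence $b\ge\beta\phi/2-C$ for $\phi\ge0$, locally uniformly on $\mathsf C$. On compact sets of $\phi$ the potential depends continuously on the parameters. These two facts give the continuity of $E_r$.

We repeatedly use the following estimate. If $w>0$ and $-w'/w\ge c\phi-C$ for $\phi\ge0$, with $c>0$, then
\begin{equation}\label{mills}
\int_\phi^\infty w(x)(1+x)^N\,dx\le C_N\,w(\phi)\,(1+\phi)^{N-1}.
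\end{equation}

The function $(\mu Z_r')'=\mu(2rV''-E_r)Z_r$ is integrable, so $\mu Z_r'$ has a limit at infinity. The limit is zero, since otherwise $Z_r\notin L^2(\mu)$. Thus
\begin{equation}\label{Zp}
-Z_r'=\mu^{-1}\int_\phi^\infty\mu\,(2rV''-E_r)\,Z_r .
\end{equation}
The bracket increases on $\phi>0$ and the integral vanishes at $\phi=0$. So $Z_r$ decreases on $\phi>0$. Then (\ref{mills}) gives $|Z_r'|\le CZ_r/(1+|\phi|)$, and the eigenvalue equation gives $|Z_r''|\le CZ_r$. It follows that $Z_r$ and $1/Z_r$ belong to $\cP$. Finally $Z_r\to0$, for otherwise (\ref{Zp}) and $b\le\beta\phi$ would give $-Z_r'\ge c/\phi$ at large $\phi$, with $c>0$.

Set $w=\mu Z_r^2$ and $\cA_r=Z_r^{-1}(E_r-H_r)Z_r=w^{-1}\partial_\phi w\,\partial_\phi$.

\medskip\noindent{\bf Lemma.} {\it Let $c,F\in\cP$ with $0<c_0\le c\le c_1$. Then $\cA_ry-cy=F$ has exactly one solution $y\in\cP$. If $F$ is bounded, then
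\[
\|y\|\le\|F\|/c_0,\qquad \|y'\|+\|y''\|\le C\,(1+c_1/c_0)\,\|F\|,
\]
where $C$ does not depend on $c$ or $F$.}

\medskip\noindent{\it Proof.} We have $-w'/w=\beta\phi+o(\phi)$, so $\cA_r\phi^{2N}$ is bounded above for each $N$. For large $N$ and $C'$, a multiple of $\phi^{2N}+C'$ is therefore a barrier. By the maximum principle it bounds the Dirichlet solutions on $[-R,R]$ uniformly in $R$, and a subsequence converges to a polynomially bounded solution. If $F$ is bounded, the constant $\|F\|/c_0$ is a barrier.

For any polynomially bounded solution, $wy'$ has limits at $\pm\infty$, and they must vanish. Hence
\begin{equation}
y'=-w^{-1}\int_\phi^\infty w\,(cy+F),
\end{equation}
and similarly from $-\infty$. By (\ref{mills}) $y'$ is polynomially bounded, and the equation then gives $y\in\cP$. For $F=0$, integration by parts gives $\int w(y'^2+cy^2)=0$, which proves uniqueness. For bounded $F$, (\ref{mills}) gives $(1+|\phi|)|y'|\le C\|cy+F\|$. The bound on $y''=cy+F-(w'/w)y'$ follows. $\square$

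\end{document}
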